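\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=27truemm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the zeta-star correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose, Murahara, and Onozuka, and independently Li, showed that multiple zeta-star values of infinite length take every real value greater than $1$ exactly once. We give a one-page proof, based on a pair of linear functional equations. The same equations determine the one-sided differentiability of the correspondence. We also derive the explicit evaluations of Hirose, Murahara, and Onozuka without quoting any identity for multiple zeta values.
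\end{abstract}

\maketitle

\section{Main result}
For positive integers $k_1,\dots,k_r$ with $k_1\ge2$, the multiple zeta-star value is
\[
 \zeta^\star(k_1,\dots,k_r)=\sum_{m_1\ge\cdots\ge m_r\ge1}\frac1{m_1^{k_1}\cdots m_r^{k_r}}.
\]
Its limits as $r\to\infty$ were studied by Hirose, Murahara, and Onozuka \cite{HMO} and by Li \cite{Li1}. This paper gives simpler proofs of the results of \cite{HMO}.

\begin{defn}
For $(k_1,k_2,\dots)\in\mathbb Z_{\ge1}^\infty$ with $k_1\ge2$, put
\[
 \zeta^\star(k_1,k_2,\dots)=\sum_{m_1\ge m_2\ge\cdots\ge1}\frac1{m_1^{k_1}m_2^{k_2}\cdots}\in(1,\infty].
\]
Here and below, such sums run over sequences $(m_j)$ that are eventually $1$. The terms with $m_{r+1}=1$ add up to $\zeta^\star(k_1,\dots,k_r)$, so the whole sum is the limit of these values.
\end{defn}

Every $z\in(0,1]$ has a unique binary expansion with infinitely many ones. In other words,
\[
 (k_1,k_2,\dots)\longmapsto z=\sum_{j=1}^\infty 2^{-(k_1+\cdots+k_j)}
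\]
is a bijection from $\mathbb Z_{\ge1}^\infty$ to $(0,1]$, and it reverses the lexicographic order. We call $(k_1,k_2,\dots)$ the \emph{index} of $z$, and set
\[
 Z^\star(z)=\zeta^\star(k_1+1,k_2,k_3,\dots),\qquad Z^\star(0)=1.
\]
The main theorem, known as the zeta-star correspondence, is the following.

\begin{thm}[{\cite[Theorem 1.4]{HMO}, \cite[Theorem 1.3]{Li1}}]\label{main}
The function $Z^\star\colon[0,1]\to[1,\infty]$ is continuous, strictly increasing, and bijective. Hence $(k_1,k_2,\dots)\mapsto\zeta^\star(k_1+1,k_2,\dots)$ is an order-reversing bijection from $\mathbb Z_{\ge1}^\infty$, ordered lexicographically, onto $(1,\infty]$. In particular, the series diverges only for $\zeta^\star(2,1,1,\dots)$.
\end{thm}

Our proof is contained in Section \ref{s:order}. We group the terms of $Z^\star$ by the value of $m_1$. On the resulting sequence of functions, prefixing a binary digit acts by a positive linear operator. Both operators at least halve the sequence $(m-1)_{m\ge1}$, so each function is increasing and Lipschitz. The Weierstrass $M$-test then finishes the proof.

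\begin{rem}
In \cite{HMO}, convergence is deduced from an evaluation due to Ohno--Wakabayashi \cite{OW} and Zlobin. The order property is proved separately, and continuity is checked from each side, for two kinds of indices, by estimating nested sums. In \cite{Li1}, the order comes from an integral representation, and surjectivity from nested partitions of $(1,\infty)$ whose intervals are shown to shrink. The proof below needs no comparison of pairs of indices, no case distinction between indices, and no estimate of a multiple series.
\end{rem}

\begin{rem}
The closest earlier work is that of Li. In \cite[Theorem 1.1]{Li2} he proves, again by nested partitions, the analogous bijection for the truncations $m_1\le n$, and observes that $n=2$ gives the binary expansion. The weight $m-1$ occurs in his formula for the lengths of the intervals. In \cite[Section 3]{Li3} he studies the derivative of $Z^\star$ using two operators that are essentially the transposes of ours, taking the correspondence and the existence of the derivative as known. Obtaining regularity from two-scale functional equations and matrix products is a classical method; see de Rham \cite{dR} and Daubechies--Lagarias \cite{DL}. Our contribution is to base the whole proof on such equations.
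\end{rem}

Second, the same argument, applied to difference quotients, gives the one-sided derivatives $\partial_\pm Z^\star$.

\begin{thm}[{\cite[Theorems 1.7 and 5.5]{HMO}}]\label{diff}
The following statements hold.
\begin{enumerate}
\item A finite right derivative $\partial_+Z^\star(z)$ exists for every $z\in[0,1)$.
\item A finite left derivative $\partial_-Z^\star(z)$ exists for every $z\in(0,1)$ not of the form $1-2^{-p}$ with $p\in\mathbb Z_{\ge1}$.
\item If $z=1-2^{-p}$, then $(Z^\star(z)-Z^\star(z-h))/h\asymp_p\log(1/h)$ as $h\to+0$. Thus $\partial_-Z^\star(z)=\infty$.
\item If $z\in(0,1)$ is not a dyadic rational, then $\partial_-Z^\star(z)=\partial_+Z^\star(z)$.
\item If $z\in(0,1)$ is a dyadic rational, then $\partial_-Z^\star(z)>\partial_+Z^\star(z)$.
\end{enumerate}
In particular, $Z^\star$ fails to be differentiable on a dense set.
\end{thm}

Third, we recover the explicit evaluations. Braces with an exponent denote repetition. The symbol $\sum'{\!}_{j=2}^{\,k-1}x_j$ is the ordinary sum if $k\ge2$, and is $-x_1$ if $k=1$.

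\begin{thm}[{cf.\ \cite[Theorem 1.2]{HMO}}]\label{values}
Let $k_1,\dots,k_r$ be positive integers with $k_1\ge2$, and put $K_s=k_1+\cdots+k_s$.
\begin{enumerate}
\item $\zeta^\star(k_1,\dots,k_{r-1},k_r+1,\{1\}^\infty)=\zeta^\star(k_1,\dots,k_r)$.
\item We have
\[
 \zeta^\star(k_1,\dots,k_r,\{2\}^\infty)=(-1)^{K_r}\Bigl(2-2\sum_{s=1}^r\sideset{}{'}\sum_{j=2}^{k_s-1}(-1)^{K_{s-1}+j}\zeta^\star(k_1,\dots,k_{s-1},j)\Bigr).
\]
\item For $k\ge2$, $\zeta^\star(\{k\}^\infty)=\prod_{m\ge2}(1-m^{-k})^{-1}=\prod_{c^k=1}\Gamma(2-c)$.
\item For $n\ge2$, $\zeta^\star(\{2,\{1\}^{n-2}\}^\infty)=n$.
\item For $n\ge1$, $\zeta^\star(\{\{2\}^n,1\}^\infty)=2\prod_{c^{2n+1}=1}\Gamma(2-c)/\Gamma(2+c)$.
\item For $n\ge0$,
\[
 \zeta^\star(\{\{2\}^n,3,\{2\}^n,1\}^\infty)=2\prod_{s=\pm1}\prod_{c^{2n+2}=s}\Gamma(2-c)^{s}\,\Gamma(1-c/2)^{-2s}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
In the arXiv version of \cite{HMO} that we follow, the exponents in (6) have the opposite signs. For $n=0$ that formula would give $\pi\tanh(\pi/2)$, which exceeds the upper bound $\zeta^\star(3,\{1\}^\infty)=\zeta(2)$. The formula above gives $(4/\pi)\coth(\pi/2)$, in agreement with \cite[Example 1.3 (3)]{HMO}.
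\end{rem}

\section{Monotonicity and continuity of the zeta-star map}\label{s:order}
This section proves Theorem \ref{main}. Inequalities between sequences $f=(f_m)_{m\ge1}$ are meant termwise. For $z$ with index $(k_1,k_2,\dots)$, define $F(z)=(F_m(z))_{m\ge1}$ by
\[
 F_m(z)=\sum_{m=m_1\ge m_2\ge\cdots\ge1}\frac1{m_1^{k_1}m_2^{k_2}\cdots},
\]
and put $F(0)=(1,0,0,\dots)$. Directly from the definitions,
\begin{equation}\label{eq:Z}
 Z^\star(z)=\sum_{m=1}^\infty\frac{F_m(z)}m,\qquad F_1(z)=1,\qquad F_2(z)=z.
\end{equation}
Summing over the number of times that each value $n\ge2$ occurs, we get
\begin{equation}\label{eq:euler}
 \sum_{m\ge n_1\ge n_2\ge\cdots\ge1}\frac1{(n_1n_2\cdots)^k}=\prod_{n=2}^m\frac1{1-n^{-k}}.
\end{equation}
For $k=1$ the product is $m$. Hence $F(0)\le F(z)\le F(1)=(1,1,1,\dots)$.

We use the two order-preserving linear operators
\[
 (A_0f)_m=\frac{f_m}m,\qquad (A_1f)_m=\frac{f_1+\cdots+f_m}m.
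\]
For a word $w=a_1\cdots a_n$ in the letters $0,1$, put $A_w=A_{a_1}\cdots A_{a_n}$, $x_w=\sum_ja_j2^{-j}$, and $I_w=[x_w,x_w+2^{-n}]$.

\begin{lem}\label{lem:fe}
For $w$ of length $n$ and $t\in[0,1]$, we have $F(x_w+2^{-n}t)=A_wF(t)$.
\end{lem}
\begin{proof}
By induction it suffices to treat $n=1$. If $t>0$ has index $(k_1,k_2,\dots)$, then $t/2$ has index $(k_1+1,k_2,\dots)$ and $(1+t)/2$ has index $(1,k_1,k_2,\dots)$, which gives the claim. For $t=0$, we have $F(0)=A_0F(0)$ and $F(1/2)=A_0F(1)=(1/m)_m=A_1F(0)$.
\end{proof}

\begin{lem}\label{lem:lip}
Put $v=(m-1)_{m\ge1}$. For $0\le x<y\le1$, we have
\[
 0\le F(y)-F(x)\le(y-x)v.
\]
\end{lem}
\begin{proof}
Note that $A_0v\le v/2$ and $A_1v=v/2$. Applying $A_w$ to $F(0)\le F(t)\le F(1)\le F(0)+v$, we obtain
\[
 F(x_w)\le F(z)\le F(x_w+2^{-n})\le F(x_w)+2^{-n}v\qquad(z\in I_w).
\]
Take $n$ with $2^{-n}<y-x$, and cut $[x,y]$ at the multiples of $2^{-n}$. There are at most $2^n(y-x)+2$ pieces. Each lies in some $I_w$ of length $2^{-n}$ and shares an endpoint with it, so the increment of $F$ over it is between $0$ and $2^{-n}v$. Add these increments and let $n\to\infty$.
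\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=(m^{-1/2})_{m\ge1}$. Then $F(0)\le g$ and $A_1g\le2g$. For $z\le1-2^{-p}$, the two lemmas give
\[
 0\le F(z)\le F(1-2^{-p})=A_1^pF(0)\le2^pg.
\]
So the series in \eqref{eq:Z} converges uniformly on each $[0,1-2^{-p}]$. Its terms are continuous and nondecreasing, and its second term is $z/2$. Hence $Z^\star$ is finite, continuous, and strictly increasing on $[0,1)$. By monotone convergence, $Z^\star(z)\to\sum_m1/m=\infty=Z^\star(1)$ as $z\to1$. Since $Z^\star(0)=1$, the intermediate value theorem completes the proof.
\end{proof}

\section{One-sided derivatives of the zeta-star map}
This section proves Theorem \ref{diff} except for (3). Put $B_a=2A_a$ and $B_w=B_{a_1}\cdots B_{a_n}$, and let
\[
 e=(0,1,0,0,\dots),\qquad u=\bigl((m-1)(m-2)\bigr)_{m\ge1}.
\]
Then $0\le v-e\le u$, and
\begin{equation}\label{eq:evu}
 B_0e=e\le B_1e,\qquad B_0v\le v=B_1v,\qquad B_0u\le\tfrac23u=B_1u.
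\end{equation}

\begin{lem}\label{lem:quot}
For $w$ of length $n$ and distinct $x,y\in I_w$, we have
\[
 B_we\le\frac{F(y)-F(x)}{y-x}\le B_wv\le B_we+(2/3)^nu.
\]
If $w$ contains at least two zeros, then $\sum_m(B_wv)_m/m<\infty$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:lip} and $F_2(z)=z$, every difference quotient of $F$ lies between $e$ and $v$. By Lemma \ref{lem:fe}, the one in the statement is the image of such a quotient under $B_w$. Also $B_w(v-e)\le B_wu\le(2/3)^nu$.

For $\alpha>-1$, both operators preserve the bound $f_m=O(m^\alpha)$, and $B_0$ improves it to $O(m^{\alpha-1})$. Starting from $v_m=O(m^{3/2})$, two zeros therefore give $(B_wv)_m=O(m^{-1/2})$.
\end{proof}

\begin{thm}\label{thm:D}
Let $z=\sum_{j\ge1}a_j2^{-j}$, where $a_j\in\{0,1\}$ and at least two digits are $0$. Put $w_n=a_1\cdots a_n$. Then the termwise limit
\[
 D=\lim_{n\to\infty}B_{w_n}e=\lim_{n\to\infty}B_{w_n}v
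\]
exists, and $\sum_mD_m/m$ is finite. This sum equals $\partial_+Z^\star(z)$ if infinitely many digits are $0$, and equals $\partial_-Z^\star(z)$ if infinitely many digits are $1$.
\end{thm}
\begin{proof}
By \eqref{eq:evu}, $B_{w_n}e$ is nondecreasing in $n$ and $B_{w_n}v$ is nonincreasing. By Lemma \ref{lem:quot} they have a common limit. If infinitely many digits are $0$, then $z$ is never the right endpoint of $I_{w_n}$, so each $I_{w_n}$ contains $z+h$ for all small $h>0$. Lemma \ref{lem:quot} then shows that $(F(z+h)-F(z))/h\to D$ as $h\to+0$. For small $h$, these quotients lie between $0$ and $B_{w_n}v$, with a fixed $w_n$ containing two zeros. Dominated convergence in \eqref{eq:Z} gives the claim. The argument on the left is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff} (1), (2), (4)]
Each $z\in[0,1)$ has an expansion with infinitely many zeros. Each $z\in(0,1)$ has an expansion with infinitely many ones, and it contains at least two zeros unless $z=1-2^{-p}$. If $z$ is not dyadic, the two expansions coincide. Now apply Theorem \ref{thm:D}.
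\end{proof}

\begin{proof}[Proof of Theorem \ref{diff} (5)]
The two expansions of $z$ have the form $w1000\cdots$ and $w0111\cdots$. If $w$ has no zero, then $z=1-2^{-p}$, and the claim follows from (1) and (3). Otherwise, since $B_0e=e$ and $B_1v=v$, Theorem \ref{thm:D} gives
\[
 \partial_-Z^\star(z)-\partial_+Z^\star(z)=\sum_m\frac{(B_wf)_m}m,\qquad f=B_0v-B_1e.
\]
Here $f_1=0$ and $f_m=2(m-2)/m$ for $m\ge2$. Thus $f\ge0$ and $f_3>0$. Both $B_0$ and $B_1$ preserve these two properties, so the sum is positive.
\end{proof}

\begin{rem}
Telescoping gives $D=e+\sum_{d\ge1}a_dB_{w_{d-1}}(B_1e-e)$. Moreover $(B_af)_m=\frac2m\sum_{n\le m}a^{m-n}f_n$, where $0^0=1$. Hence
\[
 \sum_m\frac{D_m}m=\frac12+\sum_{d\ge1}a_d2^d\sum_{m_1\ge\cdots\ge m_d\ge3}\frac{a_1^{m_1-m_2}\cdots a_{d-1}^{m_{d-1}-m_d}}{m_1^2m_2\cdots m_d},
\]
which is the formula of \cite[Theorems 4.7 and 4.8]{HMO}.
\end{rem}

\section{Divergence of the left derivative}
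\begin{proof}[Proof of Theorem \ref{diff} (3)]
As $Z^\star$ is increasing, it suffices to show that the quotient is $\asymp_ps$ for $h=2^{-p-s}$ and large integers $s$. Then $[z-h,z]=I_w$ with $w=1^{p-1}01^s$, so
\[
 \frac{Z^\star(z)-Z^\star(z-h)}h=\sum_m\frac{(B_1^{p-1}B_0f)_m}m,\qquad f=B_1^s\bigl(F(1)-F(0)\bigr).
\]
For any $b\ge0$ we have $\sum_m(B_1b)_m/m=2\sum_nb_n\sum_{m\ge n}m^{-2}\asymp\sum_nb_n/n$. The quotient is therefore $\asymp_p\sum_mf_m/m^2$.

Since $f_m\le\min(m,2^s)$, this sum is $O(s)$. On the other hand, $f\ge B_1^se\ge v-(2/3)^su$ by Lemma \ref{lem:quot}. Hence $f_m\ge(m-1)/2$ for $m\le\frac12(3/2)^s$, and the sum is $\gg s$.
\end{proof}

\section{Special values}
This section proves Theorem \ref{values}; nothing in it is used above. Parts (1)--(3) are already elementary in \cite{HMO}, and we recall that argument. Parts (4)--(6) are derived there from identities in \cite{OW} and \cite{Zha}, whereas we verify them directly. We use the following consequences of Euler's product for $\Gamma$, valid for $N\ge2$ and $s=\pm1$:
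\begin{equation}\label{eq:gamma}
 \prod_{m\ge2}\Bigl(1-\frac s{m^N}\Bigr)^{-1}=\prod_{c^N=s}\Gamma(2-c),\qquad
 \prod_{m\ge1}\Bigl(1-\frac s{(2m)^N}\Bigr)^{-1}=\prod_{c^N=s}\Gamma\Bigl(1-\frac c2\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{values} (1), (2), (3)]
By \eqref{eq:euler}, a tail $\{1\}^\infty$ contributes the factor $m_r$, which gives (1). Letting $m\to\infty$ in \eqref{eq:euler} gives (3). A tail $\{2\}^\infty$ contributes $2m_r/(m_r+1)$. For a finite index $\mathbf l$ with sum $|\mathbf l|$, put $L(\mathbf l)=(-1)^{|\mathbf l|}\zeta^\star(\mathbf l,\{2\}^\infty)$. Whenever the first entry of $(\mathbf l,j)$ is at least $2$, we get
\[
 L(\mathbf l,j+1)-L(\mathbf l,j)=-2(-1)^{|\mathbf l|+j}\zeta^\star(\mathbf l,j).
\]
Since $L(\mathbf l,2)=L(\mathbf l)$ and $L(\varnothing)=2$, telescoping gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{values} (4)]
We use an analogue of the telescoping behind the cyclic sum formula \cite{OW}. For $z<1$, put $\Lambda(z)=\sum_{m\ge2}F_m(z)/(m-1)$, which is at most $2Z^\star(z)<\infty$. By Lemma \ref{lem:fe} and $\frac1{m(m-1)}=\frac1{m-1}-\frac1m$,
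\[
 \Lambda\Bigl(\frac z2\Bigr)=\Lambda(z)+1-Z^\star(z),\qquad \Lambda\Bigl(\frac{1+z}2\Bigr)=\Lambda(z)+1.
\]
Let $z$ have the purely periodic expansion with period $1^{n-1}0$, so that $Z^\star(z)=\zeta^\star(\{2,\{1\}^{n-2}\}^\infty)$. Applying the first identity once and then the second $n-1$ times, we return to $z$. Thus $\Lambda(z)=\Lambda(z)+n-Z^\star(z)$.
\end{proof}

For (5) and (6), we use the binomial kernel of \cite{HHT} and \cite{Zha},
\[
 c_j(m)=\prod_{i=1}^j\frac{m+1-i}{m+i}\qquad(j\ge1,\ m\ge0),
\]
which vanishes for $j>m$. Write $\langle h_j\rangle$ for the sequence $(\sum_jh_jc_j(m))_{m\ge1}$, and put $(S_kf)_m=\sum_{n\le m}f_n/n^k$. For a sequence $(P_j)_{j\ge0}$ with $P_0=0$, put $P_j^\pm=P_j\pm P_{j-1}$.

\begin{lem}\label{lem:kernel}
For $n\ge0$, we have
\[
 S_2^nS_1\langle P_j^-\rangle=\langle j^{-2n-1}P_j^+\rangle,\qquad S_2^nS_3\langle jP_j^+\rangle=\langle j^{-2n-2}P_j^-\rangle.
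\]
If $P_1=2$, $P_j\to P_\infty$, and $\langle P_j^-\rangle$ is fixed by $S_{k_1}\cdots S_{k_r}$ with $k_1\ge2$, then $\zeta^\star(\{k_1,\dots,k_r\}^\infty)=P_\infty$.
\end{lem}
\begin{proof}
From $c_j(m)-c_j(m-1)=j^2c_j(m)/m^2$ we get $S_2\langle h_j\rangle=\langle j^{-2}h_j\rangle$. Put $f=\langle P_j^-\rangle$, so that
\begin{equation}\label{eq:abel}
 f_m=\sum_jP_j\bigl(c_j(m)-c_{j+1}(m)\bigr).
\end{equation}
Since $m(c_j(m)-c_{j+1}(m))=jc_j(m)+(j+1)c_{j+1}(m)$, we have $(mf_m)_m=\langle jP_j^+\rangle$. Therefore $S_1f=S_2\langle jP_j^+\rangle$ and $S_3\langle jP_j^+\rangle=S_2f$, and the two identities follow.

The operator $S_{k_1}\cdots S_{k_r}$ is triangular, and only its first diagonal entry equals $1$. So a fixed sequence is determined by its first term. The truncations $m_1\le m$ of $\zeta^\star(\{k_1,\dots,k_r\}^\infty)$ form a fixed sequence with first term $1$. As $f_1=P_1/2=1$, this sequence is $f$. The weights in \eqref{eq:abel} are nonnegative, and as $m\to\infty$ each tends to $0$ while their sum $c_1(m)$ tends to $1$. Hence $f_m\to P_\infty$.
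\end{proof}

\begin{proof}[Proof of Theorem \ref{values} (5), (6)]
Let $N=2n+1$ and $\epsilon_j=1$ in case (5). Let $N=2n+2$ and $\epsilon_j=(-1)^{j-1}$ in case (6). Put $P_0=0$ and
\[
 P_j=2\prod_{m=2}^j\frac{m^N+\epsilon_m}{m^N-\epsilon_m},\qquad\text{so that}\qquad P_j^+=\epsilon_jj^NP_j^-\quad(j\ge1).
\]
In case (5), Lemma \ref{lem:kernel} shows at once that $S_2^nS_1$ fixes $\langle P_j^-\rangle$. In case (6), put $Q_j=\epsilon_jP_j$. Then $Q_j^\pm=\epsilon_jP_j^\mp$, and
\[
 S_2^nS_3S_2^nS_1\langle P_j^-\rangle=S_2^nS_3\langle jQ_j^+\rangle=\langle j^{-N}Q_j^-\rangle=\langle P_j^-\rangle.
\]
So the required value is $P_\infty$ in both cases. It equals
\[
 2\prod_{m\ge2}\frac{m^N+1}{m^N-1}\qquad\text{and}\qquad 2\prod_{m\ge2}\frac{m^N+1}{m^N-1}\prod_{m\ge1}\Bigl(\frac{(2m)^N-1}{(2m)^N+1}\Bigr)^2,
\]
respectively, and \eqref{eq:gamma} gives the stated formulas.
\end{proof}

\begin{thebibliography}{99}
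\bibitem{DL} I. Daubechies and J. C. Lagarias, \emph{Sets of matrices all infinite products of which converge}, Linear Algebra Appl. \textbf{161} (1992), 227--263.
\bibitem{HHT} Kh. Hessami Pilehrood, T. Hessami Pilehrood, and R. Tauraso, \emph{New properties of multiple harmonic sums modulo $p$ and $p$-analogues of Leshchiner's series}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3131--3159.
\bibitem{HMO} M. Hirose, H. Murahara, and T. Onozuka, \emph{Multiple zeta-star values for indices of infinite length}, J. Math. Soc. Japan, doi:10.2969/jmsj/92569256. Statement numbers refer to arXiv:2309.09201.
\bibitem{Li1} J. Li, \emph{The topology of the set of multiple zeta-star values}, arXiv:2309.07569.
\bibitem{Li2} J. Li, \emph{Divided differences and complex variations of multiple zeta-star values}, arXiv:2606.16627.
\bibitem{Li3} J. Li, \emph{The derivative function of the zeta-star correspondence}, arXiv:2609.31249.
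\bibitem{OW} Y. Ohno and N. Wakabayashi, \emph{Cyclic sum of multiple zeta values}, Acta Arith. \textbf{123} (2006), 289--295.
\bibitem{dR} G. de Rham, \emph{Sur quelques courbes d\'efinies par des \'equations fonctionnelles}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{16} (1957), 101--113.
\bibitem{Zha} J. Zhao, \emph{Identity families of multiple harmonic sums and multiple zeta star values}, J. Math. Soc. Japan \textbf{68} (2016), 1669--1694.
\end{thebibliography}

\end{document}
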